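# Ferromagnetism of Local Moments Coupled to an Electron Chain at Finite Kondo Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of $N$ localized spins, coupled to $N_c<N$ conduction electrons by an antiferromagnetic Kondo exchange $J_K$, is considered. It is proved that every ground state is an unsaturated ferromagnet of total spin exactly $(N-N_c)/2$ once $J_K$ exceeds a threshold that depends on the density but not on $N$. The result covers the ordinary Kondo lattice, every on-site repulsion $U\ge0$, and $t$-$J$ electrons with small $J_H$. It establishes the strong-coupling ferromagnet in the thermodynamic limit, for Hamiltonians to which the Perron–Frobenius theorem does not apply directly.

---

Conduction electrons can screen a lattice of local moments, and they can also order it. In one dimension both effects occur together when electrons are fewer than moments and the Kondo exchange is strong. Each electron binds a moment into a singlet, and the motion of the singlets is expected to align the remaining moments. This ferromagnet occupies a large part of the numerical phase diagram of the Kondo lattice model (KLM) [1–3]. Moukouri, Chen and Caron [4] found it numerically for $t$-$J$ conduction electrons as well, and suggested that the two models behave alike.

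The exact results are more limited. Sigrist, Tsunetsugu and Ueda [5] treated one conduction electron. With Rice [6] they treated all densities by applying the Perron–Frobenius theorem to the effective Hamiltonian of order $t^2/J_K$, and Totsuka [7] extended this approach to SU($N$). It determines the spin of a given finite chain at large $J_K$. It gives no threshold independent of the length, because the splitting of the spin multiplets shrinks with $N$ while the neglected terms are extensive. The Perron–Frobenius theorem applies to the full Hamiltonian if double occupancy is forbidden and the electrons have no exchange among themselves [8]. Either double occupancy or an antiferromagnetic $J_H$ spoils the required signs. We know of no proof for the ordinary KLM at finite density and fixed finite coupling.

We consider an open chain with

$$
H=-t\sum_{x,\sigma}(c^\dagger_{x\sigma}c_{x+1\sigma}+h.c.)+\sum_x\big(J_H\,{\bf S}_{xc}\!\cdot{\bf S}_{x+1c}+Vn_xn_{x+1}\big)+U\sum_xn_{x\uparrow}n_{x\downarrow}+J_K\sum_x{\bf S}_{xc}\!\cdot{\bf S}_{xf}. \tag{1}
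$$

The moments ${\bf S}_{xf}$ have spin $1/2$, and $U=\infty$ means that double occupancy is forbidden. We set $t=1$, $J=J_K$, $\rho=N_c/N$ and $N_h=N-N_c$.

**Theorem.** *Let $0<\rho_0<1/2$ and $\hat J>0$. There are $V_0>0$ and finite $J_0,N_0$ with the following property. If $\rho_0\le\rho\le1-\rho_0$, $N\ge N_0$, $0\le U\le\infty$, $|J_H|\le\hat J$, $|V|\le V_0$ and $J_K\ge J_0$, then every ground state of (1) has total spin $S_T=(N-N_c)/2$.*

The KLM is the case $U=J_H=V=0$. The Hamiltonian of Ref. [4] is the case $U=\infty$, $V=-J_H/4$, and is covered for small $J_H$. We do not compute $V_0$, so the value $J_H=t$ used in the numerical work of Ref. [4] is not covered. The restriction comes only from the density term $V$.

The method is to attach two numbers to a ground state. The first, $\mathcal G$, measures the misalignment of neighboring unscreened moments and vanishes only in the ferromagnet. The second, $\mathcal A$, is the leading energy gain from aligning them, in units of $1/J$. A variational argument gives $\mathcal A\le C\mathcal G/J$, while the coherence of the singlet motion gives $\mathcal A\ge c\,\mathcal G$. All errors in this comparison are proportional to $\mathcal G$ rather than to $N$. We borrow local Schrieffer–Wolff transformations [9], the valence-bond basis [10], estimates of Kirkwood–Salsburg type [11] and localization in Fock space [12].

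The positive constants $C,c$ may depend on $\rho_0$, $\hat J$ and constants already fixed. They never depend on $N,J,U,V$ or, unless indicated by a subscript, on the parameters $M,\kappa$ introduced below. The symbol $o(1)$ refers to $V,1/J,1/N\to0$ at fixed auxiliary parameters, and these three quantities are always taken small enough. Intervals are truncated at the ends of the chain.

We first adapt $H$ to strong coupling. It is convenient to let a doubly occupied site carry two ordered electron spins. The added states, in which these form a triplet, are annihilated by the bond terms. After a shift by $3JN_c/4$, the on-site energy $\varepsilon_x$ is zero for a Kondo singlet and for an empty site. We call the latter a hole; it carries the spin of its moment. The energy is $J$ for a Kondo triplet and $U+3J/2$ for a doubly occupied site, and these sites are called excited.

Let $k_x$ be the bond term on $(x,x+1)$, let $P_x$ project on states with both sites unexcited, and put

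$$K_x=P_xk_xP_x+P_x^\perp k_xP_x^\perp,\qquad \Omega_x=-(\varepsilon_x+\varepsilon_{x+1})^{-1}P_x^\perp k_xP_x-h.c.$$

Then $\|\Omega_x\|\le C/J$, $\|[\varepsilon_y,\Omega_x]\|\le C$ and $[\sum_y\varepsilon_y,\Omega_x]=K_x-k_x$. We conjugate $H$ by the rotation-invariant unitary $\exp(\sum_{\rm even}\Omega_x)\exp(\sum_{\rm odd}\Omega_x)$ and call the result $H$ again:

$$H=\sum_x(\varepsilon_x+K_x+R_x),\qquad \|R_x\|\le C/J. \tag{2}$$

Each $R_x$ is Hermitian and rotation invariant, conserves the electron number, and acts on a bounded interval around $x$.

On two unexcited sites, $K_x$ consists of the $V$ term and a hopping $-1/2$ that exchanges a singlet with a hole. It leaves the ordered sequence of hole spins unchanged, and we call such operators spin independent. Between states unexcited on its support, $R_x$ is given up to $O(J^{-2})$ by second-order perturbation theory on the bonds next to $x$.

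By rotation invariance, only processes involving two holes can depend on spin. There is one such process: an electron crosses two adjacent holes through a triplet on the middle site. The intermediate singlet and triplet together would give half the permutation of the hole spins, and the singlet alone gives $1/4$. Between unexcited states we therefore recover the exchange of Ref. [6],

$$R_x=(\text{spin independent})+J^{-1}A_xQ+O(J^{-2}). \tag{3}$$

Here $Q$ projects the two hole spins on their singlet. The spin-independent operator $A_x$ exchanges the patterns (singlet, hole, hole) and (hole, hole, singlet) on $x-1,x,x+1$, with amplitude $1$.

We next need some energy bounds. Let $E(N')$ be the lowest energy with $N'$ electrons, and $E=E(N_c)$. We use repeatedly that a measurement changes the mean energy only through the terms that do not commute with it, while no outcome lies below the ground-state energy.

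If $N'\le(1-\rho_0/2)N$, some site of a ground state is empty with probability at least $\rho_0/2$. Measuring this and inserting a singlet gives $E(N'+1)\le E(N')+C$. Now let $H_Z$ be $H$ without the terms that touch a set $Z$ of sites. Filling $Z$ with singlets and holes, and then adding at most $|Z|$ electrons, gives

$$H_Z\ge E-C|Z|,\qquad\text{and hence}\qquad H-E\ge\varepsilon_x-C. \tag{4}$$

The same holds at electron numbers near $N_c$. The added triplet states are conserved, so by (4) they do not occur in ground states.

In an unexcited region the label $\nu_x=x-\sum_{y\le x}n_y$ numbers the holes consecutively, and hopping preserves the label of each hole. Call a window $W$ polarized if each of its sites is a singlet or a hole with spin up. The singlets in $W$ are then spinless fermions $b_x$. Consider an operation on these fermions that leaves alone the sites adjacent to the rest of the chain. Up to $o(1)$, it changes $\langle H-\mu\sum n_x\rangle$ by the same amount as it changes the expectation of

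$$H^0=-\tfrac12\sum_x(b_x^\dagger b_{x+1}+h.c.)-\mu\sum_xb_x^\dagger b_x,\qquad\mu=-\cos\pi\rho. \tag{5}$$

Any state with $\langle H-E\rangle\le1$ can be polarized on a window of fixed length $m$. The procedure conserves the electron number, raises the energy by $o(1)$, and changes the expectation of each term of (5) in $W$ by $o(1)$. It has three steps, with $m\ll k\ll l$.

1. Project on states unexcited within distance $2l$ of $W$. By (4), this costs $o(1)$.
2. Measure $\nu_x$ at one site of $W$ unsharply, with operators $F(\nu_x-a)$, $a\in\mathbb Z$. Here $F$ is a tent function supported in $[-k,k]$ with $\sum_aF(a)^2=1$. This costs $O(k^{-2})+o(1)$. Given the outcome $a$, all holes of $W$ have labels within $k+m$ of $a$.
3. Reset to up the spins of the holes that have such labels and lie within distance $j$ of $W$. Apart from the $R_x$, only the hopping of these holes across the two boundaries is affected. There are at most $2(k+m)+1$ such holes, so the cost averaged over $j\le l$ is $O(k/l)+o(1)$.

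This lets us show that $\mu$ acts as a chemical potential: for each fixed integer $k$,

$$E(N_c+k)\ge E+\mu k-o(1). \tag{6}$$

Let $e$ be the ground-state energy per site of $H^0$. On an interval $I$ of $l$ sites, the lowest eigenvalue of $H^0_I$ is $E_I^0=el+O(1)$. Take a ground state with $N'$ electrons, with $N'-N_c$ fixed. A polarized Fermi sea, used as a trial state, gives $E(N')-\mu N'\le N(e+o(1))$.

Divide the chain into intervals of $l$ sites. Each is unexcited with probability $1-o(1)$, and $\varepsilon_x\ge0$, so one of them has $\langle H_I^0-E_I^0\rangle\le C$. Polarize it together with its two neighboring sites. For small $\eta$ and large $l$, there are at least $c\eta l$ one-particle levels of $H_I^0$ in $[\eta,2\eta]$, so one of them is empty with probability at least $1/2$. Its amplitude at the ends of $I$ is $O(l^{-1/2})$. Measuring its occupation and filling it gives

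$$E(N'+1)\le E(N')+\mu+2\eta+Cl^{-1/2}+o(1).$$

Emptying a negative level gives the same bound for $E(N'-1)$, with $-\mu$ in place of $\mu$. Iterating from $N_c+k$ to $N_c$ proves (6).

One consequence is that a stretch without holes is costly. If $N_I$ is the electron number in an interval of fixed length $l$, then

$$H-E\ge c\,l\;\mathbf 1[N_I\ge l]-C. \tag{7}$$

Indeed, decoupling $I$ changes $H$ by at most $C$. Inserting a Fermi sea in $I$ and using (6) shows that the outside energy is at least $E-\mu N_I-el-C$. If $N_I\ge l$, there are no more holes than doubly occupied sites in $I$. The on-site energies then dominate the hopping, and the inside energy is at least $\mu N_I-\mu l-1$. Since $e\le\min(0,-\mu)-c$, (7) follows.

We now establish the coherence of the singlet motion. Fix an integer $x_0$, the window $W=\{|x-x_0|\le M\}$ and a label $a$. Let $A^{(a)}$ be the part of $\sum_{|x-x_0|\le M/2}A_x$ that moves a singlet across the holes $a$ and $a+1$. We claim that there are constants $c_0,\eta_0,M_0>0$ such that, for $M\ge M_0$,

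$$\langle\chi,A^{(a)}\chi\rangle\ge c_0. \tag{8}$$

Here $\chi$ is any normalized state that is unexcited in $W$, has $\langle H-E\rangle\le\eta_0$, and has both holes within $M/4$ of $x_0$ with probability at least $1/2$.

Let $\theta_x$ equal $\pi/2$ in the flat part $|x-x_0|\le3M/4$ and decrease linearly to zero at $|x-x_0|=M$. On the sites with $\theta_x>0$, multiply the hopping in (5) by $\sin\theta_x\sin\theta_{x+1}$ and the chemical potential by $\sin^2\theta_x$. Subtract the lowest eigenvalue over all particle numbers, and call the result $H^\theta\ge0$.

Polarize $W$, and prepare an auxiliary chain $b'$ in a ground state of $H^\theta$ with definite particle number. Rotate $b_x$ into $\cos\theta_x\,b_x+\sin\theta_x\,b'_x$ and discard the auxiliary chain. Since $1-\cos\theta_x\cos\theta_{x+1}=\sin\theta_x\sin\theta_{x+1}+O(M^{-2})$, this lowers $\langle H^0\rangle$ by at least $\langle H^\theta\rangle-C/M$. The electron number changes by at most $2M+1$, so (6) gives

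$$\langle\chi,H^\theta\chi\rangle\le\eta_0+C/M+o(1), \tag{9}$$

where $H^\theta$ acts on $\chi$ as a spin-independent operator. It suffices to prove (8) when the left side of (9) is below a suitable constant.

Write $\chi=\sum_s|s\rangle\otimes\chi(s)$. The configuration $s$ gives the positions of the singlets on the support of $H^\theta$ and the number of electrons to its left. The vector $\chi(s)$ contains all other variables, and we call $\|\chi(s)\|^2$ the weight of $s$. In each sector of fixed numbers, $H^\theta$ has a strictly positive lowest eigenvector $\varphi$. With $g=\chi/\varphi$, the ground-state representation gives

$$\langle H^\theta\rangle\ge\mathcal D=\sum_{\{s,s'\}}\tau_{ss'}\,\varphi(s)\varphi(s')\,\|g(s)-g(s')\|^2. \tag{10}$$

The sum is over pairs differing by one hop, and $\tau_{ss'}>0$ equals $1/2$ in the flat part.

For $|x-x_0|\le M/2+1$, let $\chi_x$ be the part of $\chi$ with hole $a$ at $x$. The hopping of one hole has norm at most $1$, so $\sum_x\langle\chi_x,H^\theta\chi_x\rangle\le C$. Decoupling an interval $I$ of $r$ sites in the flat part gives $H^\theta\ge cr\,\mathbf 1[I\text{ full or empty}]-C$. Apply this to $\chi_x$ on both sides of $x$. We can then fix $r$ so that configurations of total weight at least $2/5$ are *regular*. This means that hole $a$ is at a site $x$ within $M/4$ of $x_0$, and that $[x-r,x+r]$ contains hole $a+1$ and a singlet.

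For $s$ with hole $a$ at $x$, let $\mathcal C(s)$ be the set of rearrangements of $s$ inside $[x-r,x+r]$. Let $B_x$ replace one given pattern in this neighborhood by another with the same number of singlets. It is a contraction, and all of $H^\theta$ except a part of norm at most $C$ acts on other sites. Hence $\sum_x\langle B_x\chi_x,H^\theta B_x\chi_x\rangle\le C$. Insert $B_x\chi_x$ in (10), keep one hop out of the new pattern, and sum over the finitely many patterns. This gives

$$\sum_s\|\chi(s)\|^2\sum_{s',s''\in\mathcal C(s)}\frac{\varphi(s'')}{\varphi(s')}\le C,$$

where $s'$ and $s''$ differ by one hop. For every $\eta$ there is therefore a $\Lambda$ such that, outside a set of weight $\eta$, $\varphi$ varies by at most a factor $\Lambda$ on $\mathcal C(s)$. For such $s$ and any $s'\in\mathcal C(s)$,

$$\varphi(s)^2\|g(s)-g(s')\|^2\le C_\Lambda\,\mathcal D(s).$$

Here $\mathcal D(s)$ is the part of $\mathcal D$ inside $\mathcal C(s)$, and $\sum_s\mathcal D(s)\le C\mathcal D$.

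Now $\langle A^{(a)}\rangle$ is a sum of terms $2\varphi(s_1)\varphi(s_2)\,{\rm Re}\langle g(s_1),g(s_2)\rangle$, where $s_1\mapsto s_2\in\mathcal C(s_1)$ is injective. The negative terms total at most $2\sqrt\eta+C_\Lambda\mathcal D$ in absolute value; the first contribution bounds those with exceptional $s_1$.

For the positive terms, use the value $\Lambda_1$ belonging to $\eta=1/5$. Each regular, nonexceptional $s$ has a pair $s_1,s_2$ in $\mathcal C(s)$, whose term is at least $\Lambda_1^{-2}\|\chi(s)\|^2-C\mathcal D(s)$. Each pair is used a bounded number of times, so the positive terms total at least $c-C\mathcal D$. Choosing first $\eta$ and then $\mathcal D$ small proves (8).

We turn to the spins. A *diagram* $d$ consists of occupation numbers and a link from each electron to a moment, with different electrons linked to different moments. The $N_h$ unlinked moments are called free. Let $\mathcal V$ be the direct sum, over diagrams, of the spin spaces of the free moments. The map $T$ from $\mathcal V$ to the state space puts a singlet on every link. It is isometric on each diagram.

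We use the first fundamental theorem of invariant theory [13] in the following form. Consider a rotation-invariant map between products of electron spins and moments that preserves the number of moments minus the number of electrons. It is a linear combination of permutations of like spins and of singlet contractions and insertions between an electron and a moment.

It follows that the range of $T$ is the subspace $S_T\le N_h/2$. It also follows that each term $v$ of (2) has a lift $\tilde v$ on $\mathcal V$ with $T\tilde v=vT$. The lift is a sum of boundedly many *moves* with coefficients $O(\|v\|)$. A move reconnects only lines ending in the support of $v$ and carries the free spins along. After $T$, it is implemented by a bounded operator.

A link is *long* if its ends are on different sites, and a site is *clean* if no long link ends on it. On two clean sites we lift $K_x$ in the obvious way, so that it creates no long link. On a singly occupied site that is not clean, $\tilde\varepsilon_x$ is $J$ times the identity minus $J/2$ times a move. This move links the electron to its own moment and joins the two loose ends. On a doubly occupied site, $\tilde\varepsilon_x=U+3J/2$.

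For a set $G$ of long links, let $1_G$ select the diagrams containing $G$. The specification of a link includes the occupation number at its electron end. Give a link of length $\ell$ the weight $\alpha^{\ell+1}/\ell^2$, and let $w(G)$ be the product of the weights. Here $\alpha$ is a small absolute constant.

We shall often use the following *expansion on a set $Y$ of sites*. The restriction of a diagram to $Y$ is fixed by the occupation numbers in $Y$ and the set $F$ of long links ending in $Y$. The former are selected by a physical projector. The latter is selected by $\sum_{G\supseteq F}(-1)^{|G|-|F|}1_G$, where $G$ runs over sets of long links ending in $Y$. The sum of $w(G)$ over all these choices is at most $C_1^{|Y|}$, with $C_1$ absolute.

Let $\Psi\in\mathcal V$ satisfy $\tilde H\Psi=E\Psi$, and put $\psi=T\Psi$. Let $1_{pq}$ select the diagrams in which the moments at $p<q$ are free, and let $Q_{pq}$ be their singlet projector. Define

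$$\Gamma_{pq}=Q_{pq}T1_{pq}\Psi,\qquad\gamma(p,q)=\|\Gamma_{pq}\|,\qquad\gamma^*(p,q)=\max_{p'<q'}e^{-|p-p'|-|q-q'|}\gamma(p',q'). \tag{11}$$

The basic estimate says that long links are rare even in the presence of a misalignment. For $G\ne\emptyset$,

$$\|T1_G\Psi\|\le CJ^{-2}w(G)\|\psi\|,\qquad\|Q_{pq}T1_G1_{pq}\Psi\|\le CJ^{-2}w(G)\,\gamma^*(p,q). \tag{12}$$

We prove the second bound; omitting $p,q$ gives the first. Denote its vector by $\Gamma^G_{pq}$, and let $\Theta$ be the maximum of $\|\Gamma^G_{pq}\|/(w(G)\gamma^*(p,q))$ over $p,q$ and $G\neq\emptyset$. If necessary, add a positive constant to $\gamma^*$ and remove it at the end.

Let $Z$ consist of $p$, $q$ and the ends of $G$, and apply $Q_{pq}T1_G1_{pq}$ to the eigenvalue equation. Terms not touching $Z$ preserve the selected class of diagrams, and their action within the class gives $H_Z\Gamma^G_{pq}$. The on-site terms in $Z$ give a function of the occupation numbers that is at least $3J|G|/4$. Their off-diagonal moves cannot end in the class. By (4), the norm of the remaining terms is thus at least $J|G|\,\|\Gamma^G_{pq}\|/2$. These terms are of two kinds.

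The first kind is an on-site move at $z\notin Z$. It either forms a link $(x,y)$ of $G$ from links $(x,z)$ and $(z,y)$, or carries a free spin from $z$ to $p$ or $q$ along a long link. Writing $w(\ell)$ for the weight of one link, we have

$$\sum_zw(|x-z|)\,w(|z-y|)\le C_2\alpha\,w(|x-y|),\qquad\sum_zw(|z-p|)\,e^{|z-p|}\le C_2\alpha,$$

with $C_2$ absolute. These terms total at most $C_2\alpha J(|G|+2)\,\Theta\,w(G)\gamma^*(p,q)$.

The second kind is a move of $K_x$ or $R_x$ that touches $Z$ or brings a diagram into the class. Expand on its support. Each resulting term is a bounded operator applied to some $\Gamma^{G'}_{p'q'}$, where $G'$ contains the unaffected links of $G$ and some long links ending in the support. Every new link of $G$ either lies in the support or prolongs one or two links of $G'$ through it. A transported free spin starts in the support, and ends either there or at the far end of a link of $G'$. Each of these boundedly many changes costs a bounded ratio of weights.

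There are $O(|G|)$ supports touching $Z$. Any other support must join two links or transport a free spin, so the sum over its position converges as above. Terms with $G'\ne\emptyset$ therefore total at most $C|G|\,\Theta\,w(G)\gamma^*(p,q)$. If $G'=\emptyset$, all of $G$ is created on clean sites. Only an $R_x$ can do this, and the contribution is at most $CJ^{-1}w(G)\gamma^*(p,q)$. Altogether,

$$J\Theta/2\le(3C_2\alpha J+C)\Theta+C/J,$$

which proves (12).

Three consequences follow. First, a diagram is determined by its occupation numbers and long links, so (12) and inclusion–exclusion show that $T\Psi=0$ implies $\Psi=0$. Thus $\tilde H-E$ is invertible on $\ker T$, and every ground state with $S_T\le N_h/2$ is $T\Psi$ for an eigenvector $\Psi$.

Second, no ground state has spin $S>N_h/2$. Otherwise, append $m=2S-N_h$ uncoupled moments to the chain and combine them with the ground multiplet into total spin $N_h/2$. This state is in the range of $T$ for the enlarged system, where (12) holds with the same constants. By (12), the diagrams with a link to an appended moment contribute at most $CJ^{-2}$ of its norm. All other diagrams give the original chain a spin of at most $N_h/2$, a contradiction.

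Third, if every $\gamma(p,q)$ vanishes, then (12) and inclusion–exclusion show that the free spins are symmetric in every diagram. Hence $S_T=N_h/2$. We now fix a ground state $\psi=T\Psi$ and show that all $\gamma(p,q)$ vanish.

Repeating the preceding calculation with $G=\emptyset$, and bounding every term with a long link by (12), gives

$$(H-E)\Gamma_{pq}=\sum_{(p',q')}\big(h_{p'q',pq}\Gamma_{pq}-h_{pq,p'q'}\Gamma_{p'q'}\big)+O(J^{-1})\gamma^*(p,q). \tag{13}$$

Here $(p',q')$ differs from $(p,q)$ by one step of one hole, and $h_{pq,p'q'}$ is the hopping term that takes the holes from $(p',q')$ to $(p,q)$. The on-site terms are included in the error, because their effect is $J$ times an amplitude $O(J^{-2})\gamma^*$.

Let $X_{pq}$ be the projection of $\Gamma_{pq}$ on states with holes at $p,q$ and only singlets between them. With a constant $r_1$ to be fixed presently, define

$$\mathcal G=\sum_{q-p\le r_1}\|X_{pq}\|^2,\qquad\mathcal A=2\,{\rm Re}\sum_x\langle X_{x-1,x},A_xX_{x,x+1}\rangle. \tag{14}$$

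Put $u_r^2=\sum_p\gamma(p,p+r)^2$, and define $u_r^*$ likewise from $\gamma^*$. We show that, for a constant exponent $\sigma$,

$$u_r\le u_r^*\le Cr^\sigma\sqrt{\mathcal G}. \tag{15}$$

For distant $p,q$, take an interval $I$ of $l$ sites midway between them. By (7) and (13), the part of $\Gamma_{pq}$ with $N_I\ge l$ has norm at most $Cl^{-1/2}\gamma^*(p,q)$. In the rest, some $z\in I$ is empty, and its moment is free up to an error $O(J^{-2})\gamma^*(p,q)$. Writing the transposition $(pq)$ as $(pz)(zq)(pz)$ gives, for any vector $\phi$,

$$\|Q_{pq}\phi\|\le2\|Q_{pz}\phi\|+\|Q_{zq}\phi\|.$$

Expanding on the third site bounds the two terms by $C\gamma^*(p,z)$ and $C\gamma^*(z,q)$. Consequently,

$$u_r\le C(l^{-1/2}+lJ^{-2})\,u_r^*+Cl\max_{|r'-r/2|\le l}u^*_{r'}.$$

Let $\Xi=\max_ru_r/r^\sigma$. Since $u_r^*\le C\sum_{r'}e^{-|r-r'|/2}u_{r'}$, we have $u_r^*\le C\Xi r^\sigma$ for $r\ge4\sigma$, with $C$ independent of $\sigma$. For large $r$, therefore,

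$$u_r/r^\sigma\le C\big(l^{-1/2}+lJ^{-2}+l(2/3)^\sigma\big)\Xi.$$

Choose $l$, then $\sigma$, then $r_1$ so that this is at most $\Xi/2$ for all $r>r_1$. For $r\le r_1$, expand on $[p,q]$ and apply the transposition inequality to consecutive holes. This gives $u_r\le C\sqrt{\mathcal G}+CJ^{-2}\Xi$. Hence $\Xi\le C\sqrt{\mathcal G}$, which proves (15).

We now align the free moments while keeping their virtual excitations. Call an interval $I$ of spin $j_I$ *overfull* if $2j_I>|I|-N_I$. Begin with single sites as blocks, and measure their electron numbers and spins. As long as there is an overfull block, merge the leftmost one with its neighboring blocks and measure the spin of the union. The measured intervals are nested or disjoint, so the measurements commute. On the space $S_T\le N_h/2$, the process ends with no overfull block.

The possible records of this process give an orthogonal decomposition. The subspace of a record is a product, over its final blocks, of a multiplicity space and a spin-$j_I$ representation. In each final block, replace the spin state by the state of highest weight. Store the old spin state in $|I|-N_I$ auxiliary spins $1/2$ by a fixed equivariant isometry. This preserves the record, so it defines an isometry $\Phi$, with $N_h$ auxiliary spins in all. It commutes with the on-site energies. For $v=K_x$ or $R_x$, put $\Delta_v=\Phi^\dagger v\Phi-v$. The variational principle gives $\sum_v\langle\psi,\Delta_v\psi\rangle\ge0$.

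Given $v$ and a diagram $d$, mark the bonds that lie under a long link or inside the support of $v$. Call a bond *safe* if every interval of bonds containing it is less than half marked. Let $Y(d)$ be the interval between the nearest safe bonds, or chain ends, on the two sides of the support.

Consider a vector $\phi$ obtained from $d$ by $T$, and also $v\phi$. In either vector, a block with no marked end bond cannot be overfull. Each merger thus removes at least one marked bond and at most one other. At least half the interior bonds of every final block are marked, so no safe bond is removed.

Records that retain both end bonds of $Y=Y(d)$ are products of independent records on $Y$ and on its two sides. On their span, $\Phi$ factorizes accordingly. Suppose the free spins in $Y$ are symmetric. Then $Y$ has spin $(|Y|-N_Y)/2$, which forces every block in it to have its largest allowed spin. On $Y$, the map $\Phi$ then just replaces the total spin state by its highest weight and stores the old state. This commutes with $v$, so $\Delta_v\phi=0$.

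Let $Q_Y$ project the free spins in $Y$ on the complement of their symmetric subspace. Since $\Delta_v$ is Hermitian, we have shown that

$$\langle\psi,\Delta_v\psi\rangle=\langle\phi_v,\Delta_v\phi_v\rangle,\qquad\phi_v=\sum_dTQ_{Y(d)}\Psi_d.$$

To estimate $\phi_v$, note that $Y(d)$ is an increasing function of the set of long links. By Möbius inversion,

$$\mathbf 1[Y(d)=Y]=\sum_Gm_Y(G)\,1_G,\qquad|m_Y(G)|\le2^{|G|}.$$

An interval of bonds that is at least half marked contains no safe bond. Hence a link of $G$ outside $Y(G)$ has no effect on $Y(G')$ for any $G'\subseteq G$. It follows that $m_Y(G)=0$ unless $Y$ and all links of $G$ lie in $Y(G)$. The interior of $Y(G)$ is covered by such half-marked intervals, with each bond covered at most twice. Thus $|Y(G)|\le4\ell(G)+C$, where $\ell(G)$ is the total length of the links.

Expand on $Y$ and use $Q_Y\le\sum Q_{pq}$, summed over its free moments. By (12), the terms belonging to a given $G\ne\emptyset$ have total norm at most

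$$CJ^{-2}C_3^{\ell(G)}w(G)\,\gamma^*(x,x+1),$$

with $C_3$ absolute. At the right end of the chain we use $(x-1,x)$ in place of $(x,x+1)$. The number of relevant $G$ of total length $\ell$ grows at most exponentially, at an absolute rate. The sum therefore converges for small $\alpha$.

Let $Y_0=Y(\emptyset)$, which has bounded length. Let $\zeta_v$ be the part of $\phi_v$ coming from diagrams with $Y(d)=Y_0$ and all sites of $Y_0$ clean. The estimate just made shows that $\phi_v$, $\zeta_v$ and $TQ_{Y_0}\mathbf 1[Y_0\text{ clean}]\Psi$ agree up to $O(J^{-2})\gamma^*(x,x+1)$. Their norms are at most $C\gamma^*(x,x+1)$.

On $\zeta_v$, the blocks in $Y_0$ are single sites, and $\Phi$ simply stores the hole spins there and sets them up. Spin-independent terms then drop out of $\langle\zeta_v,\Delta_v\zeta_v\rangle$. By (3), what remains is $-J^{-1}\langle\zeta_v,A_xQ\zeta_v\rangle$ for $v=R_x$, up to $O(J^{-2})\|\zeta_v\|^2$. Summing over $v$ and using (15) gives $0\le-\mathcal A/J+C\mathcal G/J^2$, that is,

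$$\mathcal A\le C\mathcal G/J. \tag{16}$$

It remains to bound $\mathcal A$ from below. For each integer $x_0$, take the window $W$ used in (8). For $p<q$ in $W$, project $X_{pq}$ on states unexcited in $W$, and record the label $\nu_p$ in an auxiliary register. The resulting vectors $\xi_{pq}$ are orthogonal. For $0<\kappa\le1$, put

$$\chi=\sum_{p<q}f(p,q)\,\xi_{pq},\qquad f(p,q)=e^{-\kappa|p-x_0|-\kappa|q-x_0|},\qquad\mathcal N=\sum_{x_0}\|\chi\|^2. \tag{17}$$

By (12), the projection changes $X_{pq}$ by at most $C_MJ^{-2}\gamma^*(p,q)$. For $M\ge r_1$, the terms with $x_0=p$ and the bound (15) then give $\mathcal N\ge c\,\mathcal G$.

The operations leading from $\Gamma_{pq}$ to $\xi_{pq}$ commute with the on-site energies. They also commute with each $K_x$ not touching $p$ or $q$, except for the two at the boundary of $W$. Those two fail to commute only on excited sites. Thus $\xi_{pq}$ satisfies (13) with $\Gamma$ replaced by $\xi$ and error $C_MJ^{-1}\gamma^*(p,q)$. If $p$ or $q$ is at distance $M$ from $x_0$, there is a further error $C\gamma^*(p,q)$, which is multiplied in (17) by $f\le e^{-\kappa M}$.

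In $\langle\chi,(H-E)\chi\rangle$, the hopping terms of each neighboring pair combine into

$$-\big(f(p,q)-f(p',q')\big)^2\,{\rm Re}\langle\xi_{p'q'},h_{p'q',pq}\,\xi_{pq}\rangle.$$

Their sum is at most $C\kappa^2\|\chi\|^2$. Summing over $x_0$ and using (15) for the errors, we obtain

$$\sum_{x_0}\langle\chi,(H-E)\chi\rangle\le\big(C\kappa^2+CM^Ce^{-\kappa M}+o(1)\big)\mathcal N. \tag{18}$$

Also by (15), the terms with $p$ or $q$ farther than $M/4$ from $x_0$ have total squared norm at most $CM^Ce^{-\kappa M/2}\mathcal N$.

Decompose each $\chi$ according to the recorded label $a$. Every component has nonnegative excess energy, and $\|A^{(a)}\|\le2$ on states unexcited in $W$. Choose $\kappa$ small and then $M$ large. By (18) and Markov's inequality, the components that fail the hypotheses of (8) carry an arbitrarily small fraction of $\mathcal N$. The sum of all the expectations of $A^{(a)}$ is therefore at least $c_0\mathcal N/2$.

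By (14) and (17), the same sum equals $\lambda\mathcal A+O(C_MJ^{-2})\mathcal G$, where

$$0<\lambda=\sum_{|y|\le M/2}e^{-\kappa(|y-1|+2|y|+|y+1|)}\le C/\kappa.$$

This factor does not depend on position, because $x_0$ runs over all integers. With $\kappa$ and $M$ now fixed, we conclude that

$$\mathcal A\ge c\kappa\,\mathcal G. \tag{19}$$

We finally choose $V_0$, $J_0$ and $N_0$ so that the preceding estimates hold and $C/J_0<c\kappa$. Then (16) and (19) force $\mathcal G=0$. By (15), every $\gamma(p,q)$ vanishes, and so $S_T=(N-N_c)/2$. This proves the theorem.

In summary, the strongly coupled Kondo chain is a ferromagnet at every density $0<\rho<1$, with a threshold coupling independent of its length. Its spin per site is exactly $(1-\rho)/2$, with no correction in $t/J_K$. One argument covers the ordinary KLM, the Hubbard–Kondo chain and the $t$-$J$ chain at small $J_H$, which confirms in this regime the similarity suggested in Ref. [4]. The threshold is not explicit, and we have not shown it to be uniform as $\rho\to0$ or $1$. Extending the result to $J_H=t$ requires versions of (6)–(8) for interacting singlets. The weak-coupling phase and the spin gap at half-filling are not addressed here.
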